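\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Aff}{\mathrm{Aff}_{+}(\mathbb{R})}
\newcommand{\Homeo}{\mathrm{Homeo}_{+}}
\newcommand{\Diff}{\mathrm{Diff}_{+}}

\begin{document}

\begin{center} {\bf On the girth of groups of homeomorphisms of the interval with finitely many fixed points} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract:} {\Small In \cite{A}, Akhmedov answers a question of Navas with the following theorem: a finitely generated group of orientation preserving diffeomorphisms of the interval, in which only the identity has infinitely many fixed points, has infinite girth unless it embeds in $\Aff^n$ for some $n$. We give a short elementary proof, which applies to homeomorphisms and always gives $n=1$. Order the group by germs at one end of the interval. If there is a smallest non-trivial Archimedean class, the group is affine. If there is none, a simple recursion produces generating sets without short relations. The only result we quote is H\"older's theorem on Archimedean ordered groups.}

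\vspace{1cm}

\section{Introduction}

Let $\mathbf{\Psi}$ denote the class of subgroups of $\Homeo(\R)$ in which the fixed point set of each non-identity element is bounded above (possibly empty). We identify the interior of $I=[0,1]$ with $\R$. Then $\mathbf{\Psi}$ contains the class $\mathbf{\Phi}$ of \cite{A}, which consists of the subgroups of $\Homeo(I)$ whose non-identity elements have finitely many fixed points. In particular, it contains all groups of orientation preserving analytic diffeomorphisms of $I$.

\medskip

Groups with a uniform bound $N$ on the number of fixed points have been studied for a long time. The theorems of H\"older ($N=0$) and Solodov ($N=1$) embed them in the group $\Aff$ of increasing affine maps of $\R$; see \cite{FF}. The case $N=2$ is treated by Carnevale \cite{C}, and general $N$ by Akhmedov \cite{A2, A3}. Without such a bound, Navas \cite{N1} showed that a non-metabelian subgroup of $\mathrm{Diff}_{+}^{\omega}(I)$ satisfies no law, and asked whether it has infinite girth when it is finitely generated. The answer is Theorem 1.1 of \cite{A}: a finitely generated subgroup of $\Diff(I)$ belonging to $\mathbf{\Phi}$ embeds in $\Aff^n$ for some $n\geq 1$ or has infinite girth.

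\medskip

Our purpose is to give a simpler proof of that theorem, in the following stronger form.

\begin{thm}\label{thm:main} A finitely generated group in $\mathbf{\Psi}$ is isomorphic to a subgroup of $\Aff$ or has infinite girth. In particular, this holds for every finitely generated subgroup of $\Homeo(I)$ whose non-identity elements have finitely many fixed points.
\end{thm}

\begin{rem} A finitely generated group has {\em infinite girth} if, for every $m$, it has a finite generating set whose Cayley graph contains no cycle of length less than $m$. This is the case when no non-empty reduced word of length less than $m$ in the generators represents the identity. For a group with $d$ generators, the generating sets we construct have $d+2$ elements. Note also that Theorem \ref{thm:main} allows global fixed points.
\end{rem}

The two cases of the theorem are told apart by an ordering of the group.

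\begin{defn} Let $\Gamma\in\mathbf{\Psi}$ and $f,g\in\Gamma$. We put $g<f$ if $g(x)<f(x)$ for all sufficiently large $x$, and we call $f$ {\em positive} if $1<f$.
\end{defn}

If $f\neq g$, then $f(x)-g(x)$ does not vanish for large $x$, so it eventually has constant sign. Thus $<$ is a total order. It is invariant under both left and right multiplication, so inequalities can be multiplied and conjugated. If $f$ is positive, then $f^n(x)\to+\infty$ as $n\to+\infty$ for all sufficiently large $x$, because a bounded increasing orbit would converge to a fixed point.

\begin{defn} For positive $f$ and $g$, we write $g\ll f$ if $g^n<f$ for all $n\geq 1$. A positive element $u$ is {\em $\ll$-minimal} if there is no positive $g$ with $g\ll u$.
\end{defn}

Theorem \ref{thm:main} is the combination of the next two propositions.

\begin{prop}\label{prop:affine} If $\Gamma\in\mathbf{\Psi}$ has a $\ll$-minimal element, then $\Gamma$ embeds in $\Aff$.
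\end{prop}

\begin{prop}\label{prop:girth} If a non-trivial finitely generated group $\Gamma\in\mathbf{\Psi}$ has no $\ll$-minimal element, then $\Gamma$ has infinite girth.
\end{prop}

\begin{rem} The only earlier proof that we know is the one in \cite{A}. It plays ping-pong near the fixed points of an element which has many of them, placed far apart. The element comes from the extension of H\"older's theorem to all $N$ \cite{A2, A3}. Its fixed points are moved apart by weak transitivity, which is deduced from local transitivity. Both steps rest on the $C^0$-non-discreteness argument of \cite{A1}, which uses free semigroups and derivative estimates. We need none of these ingredients: Lemma \ref{lem:signs} below constructs the required elements directly, without locating any fixed point. The transitivity and conjugacy assertions of \cite[Theorem 1.12]{A} are further statements about the action, and they are neither used nor reproved here.
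\end{rem}

\begin{rem} Several of our tools are borrowed. The relations $<$ and $\ll$ are those of \cite{A, A2}, taken at the other endpoint. Alper \cite{Al} had used the order at infinity to show that transitive groups with a uniform bound on the number of fixed points are affine, and Section 2 is a standard kind of argument about ordered groups. Products of an element with a high power of an infinitely smaller one are used in \cite{A3} to create a fixed point. Showing that a word is non-trivial by making each syllable push a point in the same direction is a familiar method; see \cite[\S 3.1]{N1} and compare \cite[\S 4]{BS}. The generating sets \eqref{eq:gens} have the form used in \cite[\S 4]{A4} and \cite{Nak}, following \cite{A5}. What we add is the recursion \eqref{eq:rec}, which realizes any prescribed pattern of pushes from a chain $g_1\ll\dots\ll g_k$ alone.
\end{rem}

Proposition \ref{prop:affine} is proved in Section 2 and Proposition \ref{prop:girth} in Section 3. The two sections are independent.

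\medskip

{\bf Notations:} Maps are composed from right to left, and $[f,h]=fhf^{-1}h^{-1}$. For $g\in\Homeo(\R)$ we put $\|g\|=\sup_{x\in\R}|g(x)-x|$, so that $\|g^{-1}\|=\|g\|$.

\vspace{1cm}

\section{Groups with a $\ll$-minimal element}

We use H\"older's theorem in its algebraic form; see \cite[\S 2.2.4]{N2}.

\begin{thm}[H\"older]\label{thm:holder} Let $A$ be a group with a bi-invariant total order. Suppose that for all positive $f,g\in A$ there is $n\geq 1$ with $f<g^n$. Then there is an injective order preserving homomorphism $A\to(\R,+)$.
\end{thm}

{\bf Proof of Proposition \ref{prop:affine}.} Let $u$ be $\ll$-minimal, and consider the subgroup
$$A=\{g\in\Gamma \ : \ u^{-n}<g<u^n \text{ for some } n\geq 1\}.$$
By minimality, every positive element has a power which is at least $u$. So Theorem \ref{thm:holder} applies and gives an order preserving embedding $\tau:A\to\R$. We scale it so that $\tau(u)=1$.

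\medskip

Let $f\in\Gamma$. The element $fuf^{-1}$ is also $\ll$-minimal, so it is at most some power of $u$. Hence $fuf^{-1}\in A$, and therefore $fAf^{-1}\subseteq A$. Put $\lambda(f)=\tau(fuf^{-1})>0$. For $g\in A$ and integers $p,q$ with $q\geq 1$, the inequality $u^p<g^q$ is equivalent to its conjugate by $f$. Thus $p/q<\tau(g)$ if and only if $p/q<\tau(fgf^{-1})/\lambda(f)$, which gives
\begin{equation}\label{eq:scale}
\tau(fgf^{-1})=\lambda(f)\,\tau(g).
\end{equation}
(This step is known as Hion's lemma.) It follows that $\lambda:\Gamma\to\R_{>0}$ is a homomorphism.

\medskip

We claim that $\ker\lambda\subseteq A$. If $\lambda(f)=1$, then $f$ commutes with $u$. Choose $x$ with $u^j(x)\to+\infty$, and then $n\geq 1$ with $f^{\pm1}(x)<u^n(x)$. Applying $u^j$, we get $f^{\pm1}(y)<u^n(y)$ at the arbitrarily large points $y=u^j(x)$. Since the order is total, $f^{\pm1}<u^n$, and so $f\in A$.

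\medskip

If $\lambda$ is trivial, then $\Gamma=A$ embeds in the group of translations. Otherwise, fix $h$ with $\lambda(h)\neq 1$. Commutators lie in $\ker\lambda\subseteq A$, so we can define $\beta(f)=\tau([f,h])$. The identity $[fg,h]=f[g,h]f^{-1}[f,h]$ and \eqref{eq:scale} give $\beta(fg)=\lambda(f)\beta(g)+\beta(f)$. Hence
$$f\longmapsto\big(x\mapsto\lambda(f)x+\beta(f)\big)$$
is a homomorphism $\Gamma\to\Aff$. If $f$ is in its kernel, then $f\in A$, and $0=\beta(f)=(1-\lambda(h))\tau(f)$ by \eqref{eq:scale}. So $f=1$. $\square$

\vspace{1cm}

\section{Prescribing signs}

In this section we construct two elements which push points to the right according to a given sequence of signs, and then deduce Proposition \ref{prop:girth}. We start with a standard change of coordinate.

\begin{lem}\label{lem:coord} For every finite set $F\subset\Homeo(\R)$ there is $\phi\in\Homeo(\R)$ such that $\|\phi g\phi^{-1}\|\leq 1$ for all $g\in F$.
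\end{lem}

{\bf Proof.} Let $T(x)$ be the largest of the numbers $x+1$ and $g^{\pm1}(x)$, $g\in F$. Then $T$ is an increasing homeomorphism with $T(x)>x$ everywhere, so $\phi T\phi^{-1}(x)=x+1$ for some $\phi\in\Homeo(\R)$. Hence $\phi g^{\pm1}\phi^{-1}(x)\leq x+1$ for all $x\in\R$ and $g\in F$, which is the claim. $\square$

\medskip

Such a conjugation preserves the class $\mathbf{\Psi}$ and the relations $<$ and $\ll$.

\begin{defn} Let $x<y$ and $r\geq 0$. We say that $h\in\Homeo(\R)$ {\em carries $x$ past $y$ with margin $r$} if $h(x-r)\geq y+r$.
\end{defn}

If this holds, then it holds for all smaller margins, and moreover:

\medskip

(i) every positive power of $h$ carries $x$ past $y$ with margin $r$;

\medskip

(ii) if $r\geq 1$ and $\|g\|\leq 1$, then $gh$ and $hg$ carry $x$ past $y$ with margin $r-1$.

\medskip

Indeed, the forward $h$-orbit of $x-r$ is increasing, and both $gh(x-r+1)$ and $hg(x-r+1)$ are at least $h(x-r)-1$.

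\medskip

The next lemma is the main step. Multiplying an element by an infinitely larger one, or by its inverse, lets us choose the direction of motion near $+\infty$. Taking a power then makes that motion as long as we wish. By (i) and (ii), the two operations together cost each earlier push only one unit of margin.

\begin{lem}\label{lem:signs} Let $\Gamma\in\mathbf{\Psi}$ contain positive elements $g_1\ll\dots\ll g_k$ with $\|g_i\|\leq 1$, and let $e_1,\dots,e_k\in\{1,-1\}$. Then there are $a,b\in\Gamma$ and points $x_1<\dots<x_{k+1}$ such that
$$c_i^{e_i} \text{ carries } x_i \text{ past } x_{i+1} \text{ with margin } 1 \qquad (1\leq i\leq k),$$
where $c_i=a$ for odd $i$ and $c_i=b$ for even $i$.
\end{lem}

{\bf Proof.} Put $u_{-1}=u_0=1$ and
\begin{equation}\label{eq:rec}
v_i=g_i^{e_i}u_{i-2},\qquad u_i=v_i^{n_i}\qquad(1\leq i\leq k),
\end{equation}
where the integers $n_i\geq 1$ are to be chosen. Whatever they are, we have $u_{i-2}^{\pm1}<g_i$. This is clear for $i\leq 2$. For $i\geq 3$, the element $u_{i-2}^{\pm1}$ is a word of some length $L$ in $g_1^{\pm1},\dots,g_{i-2}^{\pm1}$, so it is at most $g_{i-1}^L<g_i$. Consequently $v_i^{e_i}$, which is either $g_iu_{i-2}$ or $u_{i-2}^{-1}g_i$, is positive.

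\medskip

We choose the points and the exponents in the order
$$x_1,\ x_2,\ n_1,\ x_3,\ n_2,\ \dots,\ x_{k+1},\ n_k.$$
When we come to $x_i$ with $i\leq k$, the element $v_i$ is already known, since it involves only $n_1,\dots,n_{i-2}$. Take $x_i$ to the right of the previous points, and so large that the forward orbit of $x_i-k$ under the positive element $v_i^{e_i}$ tends to $+\infty$. For the last point take $x_{k+1}=x_k+1$. When we come to $n_i$, the point $x_{i+1}$ is already known. Take $n_i$ so large that $u_i^{e_i}=(v_i^{e_i})^{n_i}$ carries $x_i$ past $x_{i+1}$ with margin $k$.

\medskip

Let $a$ be the one of $u_{k-1},u_k$ with odd index, and $b$ the one with even index. Fix $i$, and consider the sequence
$$u_i^{e_i},\ u_{i+2}^{e_i},\ u_{i+4}^{e_i},\ \dots,\ c_i^{e_i}.$$
By \eqref{eq:rec}, we pass from one term to the next by multiplying on the left or on the right by some $g_j^{\pm1}$ and then taking a positive power. By (ii) and (i), each step lowers the margin by at most one. There are at most $k-1$ steps, so $c_i^{e_i}$ carries $x_i$ past $x_{i+1}$ with margin $1$. $\square$

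\bigskip

{\bf Proof of Proposition \ref{prop:girth}.} Let $s_1,\dots,s_d$ generate $\Gamma$, and let $m\geq 3$. Fix a sequence of signs $e_1,\dots,e_k$ in which every string of $2m$ signs occurs as a consecutive block starting at an odd index, and also as one starting at an even index. (Write all the strings in a row, then one extra sign, then all of them again.)

\medskip

Since $\Gamma$ is non-trivial and has no $\ll$-minimal element, it contains positive elements $g_1\ll\dots\ll g_k$. By Lemma \ref{lem:coord} we may assume that $\|g_i\|\leq 1$ and $\|s_p\|\leq 1$ for all $i$ and $p$. Take $a,b$ and $x_1<\dots<x_{k+1}$ from Lemma \ref{lem:signs}. The elements
\begin{equation}\label{eq:gens}
a,\qquad b,\qquad t_p=a^{pm}s_pb^{pm}\quad(1\leq p\leq d)
\end{equation}
generate $\Gamma$. Let $W$ be a non-empty reduced word of length less than $m$ in these $d+2$ letters. We show that $W\neq 1$ in $\Gamma$.

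\medskip

Expand each $t_p^{\pm1}$ in $W$ by \eqref{eq:gens}. A maximal run of powers of the letter $a$ in the expanded word comes from a subword $t_p^{-1}a^rt_q$ of $W$ with $|r|<m$; here either end letter may be absent, in which case we put $p=0$ or $q=0$ accordingly. The total exponent of the run is $(q-p)m+r$. This vanishes only if $r=0$ and $p=q$, which is impossible because the subword is non-empty and reduced. The same holds for runs of $b$, which come from subwords $t_pb^rt_q^{-1}$. Each letter $s_p^{\pm1}$ stands between a run of $a$ and a run of $b$. Therefore
$$W=\sigma_lw_l\cdots\sigma_2w_2\,\sigma_1w_1,\qquad 1\leq l\leq 2m,$$
where the $w_j$ are non-zero powers of $a$ and of $b$ alternately, and each $\sigma_j$ is $1$ or some $s_p^{\pm1}$.

\medskip

By the choice of the signs, there is an index $i$, $0\leq i\leq k-l$, such that $w_j$ is a positive power of $c_{i+j}^{e_{i+j}}$ for $1\leq j\leq l$. By (i) and (ii), we have $\sigma_jw_j(x_{i+j})\geq x_{i+j+1}$ for each $j$. All the maps are increasing, so
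$$W(x_{i+1})\geq x_{i+l+1}>x_{i+1}.$$
Thus the generators \eqref{eq:gens} satisfy no relation of length less than $m$. This can be done for every $m\geq 3$, so $\Gamma$ has infinite girth. $\square$

\medskip

\begin{rem} The extension of H\"older's theorem which is an input in \cite{A} (Proposition 1.9 there) also follows, for homeomorphisms and without finite generation. Suppose that $\Gamma\in\mathbf{\Psi}$ does not embed in $\Aff$. By Proposition \ref{prop:affine} it has no $\ll$-minimal element. Given $N$, apply Lemmas \ref{lem:coord} and \ref{lem:signs} with $k=2N+1$ and $e_{2j+1}=(-1)^j$. Then $a(x)-x$ alternates in sign at $x_1,x_3,\dots,x_{2N+1}$, so $a$ is a non-identity element with at least $N$ fixed points.
\end{rem}

\vspace{1cm}

\end{document}
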